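# Key polynomials are positive in Demazure $t$-atoms only for $t=0$ and $t\ge 1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson recently found, by computer, a key polynomial whose expansion in Demazure $t$-atoms has a coefficient with a negative term. That coefficient is still positive at every $t>0$. We prove that, for real $t$, all key polynomials are $t$-atom positive if and only if $t=0$ or $t\ge1$. The coefficient of the $t$-atom indexed by $(1^n)$ can have any prescribed signs on disjoint compact subsets of $(0,1)$, and its most negative term has size $\exp(\frac12 n\log n+O(n))$. Stable atom positivity of modified nonsymmetric Macdonald polynomials already fails with five nonsymmetric variables. No proof uses a computer.

## 1. Introduction

Put $z_i=x_i/x_{i+1}$, let $s_i$ interchange $x_i$ and $x_{i+1}$, and define
$$\pi_i=1+\frac{1}{1-z_i}(s_i-1),\qquad T_i=(1-t)(\pi_i-1)+ts_i=t+\frac{1-tz_i}{1-z_i}(s_i-1).$$
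The *key polynomial* $\kappa_b$ and the *Demazure $t$-atom* $A_b=A_b(x;t)$ both equal $x^b$ when $b\in\mathbb N^n$ is weakly decreasing. If $b_i<b_{i+1}$, then $\kappa_b=\pi_i\kappa_{s_ib}$ and $A_b=T_iA_{s_ib}$. The ordinary atoms are $\mathcal A_b=A_b(x;0)$. Write
$$\kappa_b=\sum_\gamma c_{b,\gamma}(t)A_\gamma(x;t).$$
Let $\mathcal C_n=\{b\in\mathbb N^n:|b|=n\}$, and put $c_b=c_{b,(1^n)}$ for $b\in\mathcal C_n$. Exponents inside a sequence denote repetition, and $[k]=1+t+\dots+t^{k-1}$.

### Previous results

Keys are atom positive [LS], and Schur polynomials have $t$-atom coefficients in $\mathbb N[t]$ [A1, Corollary 31]. Blasiak, Haiman, Morse, Pun and Seelinger conjectured that flagged LLT polynomials are atom positive [B1, Conjecture 6.6.1]. This would give $c_b\in\mathbb N[t]$.

Alexandersson [A2] disproved the conjecture by computing, for $\alpha=(0,(0,1,2)^4,2)\in\mathcal C_{14}$,
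$$c_\alpha=t^5+t^6+2t^7-t^{10}+5t^{11}+10t^{12}+\dots+t^{21},$$
whose only negative term is $-t^{10}$. He checked that degree fourteen is minimal when the entries are at most $2$. He also deduced that a modified Macdonald polynomial with ten nonsymmetric variables is not stable atom positive. To my knowledge these are the strongest results on the failure of positivity for $c_{b,\gamma}$. For the different problem of expanding products of keys in atoms, Hodges [H] found an infinite family of counterexamples.

The example in [A2] leaves several weaker forms of positivity open. It is positive at every $t>0$, its lowest coefficient is positive, and $[4]\,c_\alpha\in\mathbb N[t]$. We show that none of these properties holds in general.

### New results

**Theorem 1.** *Let $\tau\in\mathbb R$. Every key polynomial is a nonnegative combination of the $A_\gamma(x;\tau)$ if and only if $\tau=0$ or $\tau\ge1$. More precisely:*

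(a) *$c_{b,\gamma}\in\mathbb N[t-1]$ for all $b$ and $\gamma$.*

(b) *For $M\ge2$ let*
$$b^{(M)}=\bigl(0^{\binom M2+1},1,2,\dots,M,\ 0^{\binom M2-1},1,2,\dots,M\bigr)\in\mathcal C_{M(M+1)}.$$
*Then $c_{b^{(M)}}(t)<0$ for every real $t$ with $Mt(1-t)\ge4$.*

Part (a) is elementary, and part (b) is the main point.

**Theorem 2.** *Let $C_+$ and $C_-$ be disjoint compact subsets of $(0,1)$. There are $n$ and $b\in\mathcal C_n$ such that $c_b>0$ on $C_+$ and $c_b<0$ on $C_-$.*

**Theorem 3.** *Let $D_n$ be the largest value of $-[t^d]c_b$ over all $b\in\mathcal C_n$ and $d\ge0$. Then, as $n\to\infty$,*
$$\log D_n=\tfrac12n\log n+O(n).$$
*Every coefficient of every $c_b$ with $b\in\mathcal C_n$ has absolute value at most $8^n\sqrt{n!}$.*

**Theorem 4.** *Let $b=(0^{L+1},1^L,2^L,0,1,1,2,2)$, so that $\kappa_b$ is symmetric in all but its last five variables. Then $[t^{L+18}]c_b=-3$ for all $L\ge17$. For each fixed $t\in[4/5,1)$ we have $c_b(t)<0$ when $L$ is large.*

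**Theorem 5.** *For $m\ge3$ and $\alpha^{(m)}=(0,(0,1,2)^m,2)$,*
$$c_{\alpha^{(m)}}=t^{m+1}\bigl(1+t+2t^2-(m-4)t^3+O(t^4)\bigr).$$

Thus every negative integer occurs as a coefficient in the family containing Alexandersson's example. The proof gives a recurrence that also recovers his polynomial by hand.

**Theorem 6.** *For every $r\ge1$ there are $b,\gamma\in\mathbb N^{24r+2}$ with*
$$c_{b,\gamma}=(-324)^r\,t^{12r+1}+O(t^{12r+2}).$$
*In particular, the lowest nonzero coefficient can be negative.*

### Consequences for LLT and Macdonald polynomials

Let $G_n$ be the standard-flag LLT polynomial of $n$ single boxes of equal content, and let $\mathsf H_{\eta|\lambda}$ be the modified nonsymmetric Macdonald polynomials of [B1]. By [A2, proof of Corollary 2],
$$t^{\binom n2}G_n(x;t^{-1})=\mathsf H_{(1^n)|\varnothing}(x,Y;q,t)=\sum_{b\in\mathcal C_n}c_b(t)\,\mathcal A_{\operatorname{rev}(b)}.$$
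Weyl symmetrization in all but the first $r$ variables sends $\mathsf H_{(1^n)|\varnothing}$ to $\mathsf H_{(1^r)|(1^{n-r})}$. For $\rho\in\mathbb N^r$, it sends $\mathcal A_{(\rho,\sigma)}$ to the stable atom $\mathcal A_{\rho|\sigma}$ if $\sigma$ is weakly decreasing, and to $0$ otherwise [B1, Lemma 7.8.2 and Proposition 7.8.3]. Appending a $1$ to $b$ does not change $c_b$, by (3) below. So Theorems 1 and 4 give the following.

**Corollary.** (a) *For $0<\tau\le1$, every $G_n(x;\tau)$ is atom positive. For each $\tau>1$, only finitely many are.*

(b) *For each fixed $t\in(0,1)$ and any $q$, only finitely many $\mathsf H_{(1^n)|\varnothing}$ are stable atom positive.*

(c) *For $L\ge17$, the coefficient of $\mathcal A_{(2,2,1,1,0)|(2^L,1^L)}$ in $\mathsf H_{(1^5)|(1^{3L+1})}$ contains the term $-3t^{L+18}$.*

Part (c) lowers the number of nonsymmetric variables from ten to five. We do not decide whether a counterexample of degree less than fourteen exists.

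## 2. Straightening and duality

We write $e_i$ for the unit vectors, $\beta^+$ for the decreasing rearrangement of $\beta$, and $\chi(P)\in\{0,1\}$ for the truth value of $P$. Partitions are compared in dominance order.

If $\beta_i>\beta_{i+1}$, the definition of $T_i$ gives
$$T_ix^\beta=x^{s_i\beta}+(1-t)\sum_{0<k<\beta_i-\beta_{i+1}}x^{\beta-k(e_i-e_{i+1})}.\tag{1}$$
The braid relations and $T_i^2=(t-1)T_i+t$ give the standard action
$$T_iA_\gamma=\begin{cases}A_{s_i\gamma}&\text{if }\gamma_i>\gamma_{i+1},\\ tA_\gamma&\text{if }\gamma_i=\gamma_{i+1},\\ (t-1)A_\gamma+tA_{s_i\gamma}&\text{if }\gamma_i<\gamma_{i+1}.\end{cases}\tag{2}$$

**Lemma 7.** *We have $x^\beta=A_\beta+\sum_{\gamma^+<\beta^+}m_{\beta\gamma}A_\gamma$ with $m_{\beta\gamma}\in\mathbb N[t-1]$.*

*Proof.* Induct on $\beta^+$, and then on the number of pairs $i<j$ with $\beta_i<\beta_j$. The claim is trivial for weakly decreasing $\beta$. If $\beta_i>\beta_{i+1}$, then (1) writes $x^{s_i\beta}$ as $T_ix^\beta$ plus $(t-1)$ times a sum of monomials $x^a$ with $a^+<\beta^+$. Apply (2). ∎

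Hence the $A_\gamma(x;\tau)$ form a basis for every real $\tau$. Keys have nonnegative monomial coefficients, so Theorem 1(a) follows. Positivity at $\tau=0$ is [LS]. It fails for $\tau<0$, because $\kappa_{(0,2)}=A_{(2,0)}+A_{(0,2)}+tA_{(1,1)}$. Of Theorem 1, only part (b) remains.

Let
$$\Delta=\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j},$$
expanded in nonnegative powers of the $x_i/x_j$. Let $\langle g\rangle$ be the constant term of $g\Delta$ in the $x$ variables. Put $F_\gamma=x^{-\gamma}$ for weakly increasing $\gamma$, and $F_\gamma=(T_i+1-t)F_{s_i\gamma}$ if $\gamma_i>\gamma_{i+1}$. The next lemma is the known nonsymmetric Hall–Littlewood duality (see [B2]). We prove it to fix conventions.

**Lemma 8.** *For every polynomial $g$, the coefficient of $A_\gamma$ in $g$ is $\langle gF_\gamma\rangle$.*

*Proof.* The series $\Delta\cdot(1-tz_i)/(1-z_i)$ is $s_i$-invariant. Hence $T_i$ is self-adjoint for the pairing $(g,g')\mapsto\langle gg'\rangle$.

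If $\gamma_i>\gamma_{i+1}$, then by (2) the coefficient of $A_{s_i\gamma}$ in $(T_i+1-t)g$ is the coefficient of $A_\gamma$ in $g$. So we may assume that $\gamma$ is weakly increasing.

Note that $\langle x^{a-a'}\rangle=0$ unless $a'-a$ has sum zero and nonnegative partial sums. Suppose $\langle A_\beta x^{-\gamma}\rangle\ne0$. Each contributing exponent $a$ of $A_\beta$ satisfies $\gamma^+\le a^+\le\beta^+$, and $a^+=\gamma^+$ forces $a=\gamma$. Now write $A_\beta=T_wx^{\beta^+}$, so that the pairing equals $\langle x^{\beta^+}T_{w^{-1}}x^{-\gamma}\rangle$. The exponents of $T_{w^{-1}}x^{-\gamma}$ lie in the convex hull of the permutations of $-\gamma$, which gives $\beta^+\le\gamma^+$. So $\beta^+=\gamma^+$ and the pairing is $[x^\gamma]A_\beta$. This is $\chi(\beta=\gamma)$ by Lemma 7. ∎

In particular $c_b=\Phi_n(\kappa_b)$, where $\Phi_n(g)=[x_1\cdots x_n]\,g\Delta$. As shown in [A2, proof of Theorem 1], concatenation is multiplicative:
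$$c_{(b,b')}=c_b\,c_{b'}\qquad(b\in\mathcal C_n,\ b'\in\mathcal C_{n'}).\tag{3}$$

For $\mu\in\mathbb Z^n$, let $s_\mu$ be the Laurent polynomial given by Weyl's character formula. It vanishes if some $\mu_{i+1}=\mu_i+1$. If $|\mu|=n$ and $\mu+(k^n)$ is a partition, then $\Phi_n(s_\mu)$ is the Kostka–Foulkes polynomial $K_{\mu+(k^n),((k+1)^n)}(t)$. In particular, for $\lambda\vdash n$ with conjugate $\lambda'$,
$$\Phi_n(s_{\lambda'})=f_\lambda:=t^{\sum_i(i-1)\lambda_i}\,\frac{\prod_{k=1}^n(1-t^k)}{\prod_{u\in\lambda}(1-t^{h(u)})},\tag{4}$$
where $h(u)$ is the hook length [M, III.6, Examples 2 and 4]. Set $f_\lambda=0$ if $\lambda$ is not a partition. Since $f_\lambda=s_\lambda(1,t,t^2,\dots)\prod_{k\le n}(1-t^k)$, Pieri's rule gives
$$\sum_if_{\lambda+e_i}=[n+1]f_\lambda.\tag{5}$$

## 3. An exact formula

Let $m\ge1$. Let $B_0,\dots,B_m$ be weakly decreasing sequences of nonnegative integers, with positive lengths $n_0,\dots,n_m$ and sums
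$$n_0-1,\ n_1,\ \dots,\ n_{m-1},\ n_m+1.$$
Let $a$ be their concatenation, and let $b$ be obtained from $a$ by reversing each block.

A *chain* is a sequence of pairs of positions $(i_1,j_1),\dots,(i_k,j_k)$ such that:

- $i_1$ lies in block $0$ and $j_k$ lies in block $m$;
- each $j_l$ lies in a later block than $i_l$;
- each $i_{l+1}$ lies in the same block as $j_l$, at any position.

Given a chain, let $B'_0,\dots,B'_m$ be the blocks of $a+\sum_l(e_{i_l}-e_{j_l})$.

**Proposition 9.**
$$c_b=\sum_{\text{chains}}\ \prod_{l}\bigl(t-\chi(a_{i_l}\ge a_{j_l})\bigr)\prod_{r=0}^m\Phi_{n_r}(s_{B'_r}).$$

*Proof.* Call $k$ a *cut* if positions $k$ and $k+1$ lie in different blocks. Let $\mathfrak I$ be the ideal of $\mathbb Z[t][[z]]$ generated by the $z_k^2$ with $k$ a cut.

We truncate Joseph's presentation of Demazure modules, as Hodges does in [H, §2]. Let $\mathfrak n$ be the Lie algebra spanned by the matrix units $X_{ij}$ with $i<j$. By [J, Theorem 3.4] and [P, Proposition 2.1], $\kappa_a$ is the character of the $U(\mathfrak n)$-module generated by a vector $v$ of weight $a$, subject to the relations
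$$X_{ij}^{\max(a_j-a_i,0)+1}v=0.$$
The $X_{ij}$ with $a_i\ge a_j$ span a Lie subalgebra. By the Poincaré–Birkhoff–Witt theorem, imposing only their relations gives the character $x^a\prod_{i<j,\,a_i<a_j}(1-x_i/x_j)^{-1}$. Each remaining relation has exponent at least $2$ and has $i,j$ in different blocks. Therefore
$$x^{-a}\kappa_a\equiv\prod_{i<j,\ a_i<a_j}(1+x_i/x_j)\pmod{\mathfrak I}.$$

Write $\Delta=\Delta_{\rm in}\Delta_{\rm out}$, according to whether $i$ and $j$ lie in the same block or in different blocks. Then
$$x^{-a}\kappa_a\Delta_{\rm out}\equiv\prod_{\substack{i<j\\ \text{in different blocks}}}\Bigl(1+\bigl(t-\chi(a_i\ge a_j)\bigr)\frac{x_i}{x_j}\Bigr)\pmod{\mathfrak I}.\tag{6}$$

Let $\Pi$ be the product of the Weyl symmetrizers $\pi_{w_0}$ of the blocks. It sends $\kappa_a$ to $\kappa_b$, and it sends a monomial with exponent blocks $B'_r$ to $\prod_rs_{B'_r}$. It commutes with $\Delta_{\rm out}$, which is symmetric in each block. So
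$$c_b=[x_1\cdots x_n]\ \Delta_{\rm in}\,\Pi(\kappa_a\Delta_{\rm out}).$$
Both $\Pi$ and multiplication by $\Delta_{\rm in}$ preserve the degree in each block. At each cut $k$ we have $a_1+\dots+a_k=k-1$. Hence the only terms of (6) that contribute have degree exactly $1$ in $z_k$ for every cut $k$. These terms are indexed by chains. ∎

Let $\lambda$ and $\nu$ be partitions, where $\nu$ has at least two rows. Pad $\lambda'$ with zeros to length $|\lambda|+1$, and pad $\nu'$ to length $|\nu|-1$. Write each in increasing order and concatenate them. Call the result $b(\lambda,\nu)$.

**Proposition 10.**
$$c_{b(\lambda,\nu)}=\sum_{i\ge1}f_{\lambda+e_i}\Bigl(f_\nu-\sum_{1\le j<i}f_{\nu-e_j}\Bigr).$$

*Proof.* Apply Proposition 9 with $B_0=\lambda'$ and $B_1=\nu'$. A chain is a single pair. Its term vanishes unless it raises the first occurrence of some value $i-1$ in $B_0$ and lowers the last occurrence of some value $j$ in $B_1$.

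By (4), block $0$ then contributes $f_{\lambda+e_i}$. Let $Q_j$ be the contribution of block $1$, with $Q_j=0$ if $j$ does not occur in $B_1$. For $j\ge1$ we have $Q_j=f_{\nu-e_j}$. Thus
$$c_{b(\lambda,\nu)}=\sum_{i\ge1}f_{\lambda+e_i}\Bigl(t\sum_{j\ge0}Q_j-Q_0-\sum_{1\le j<i}f_{\nu-e_j}\Bigr).$$
For $\lambda=\varnothing$ the key is the Schur polynomial $s_{\nu'}$, and this identity reads $f_\nu=t\sum_{j\ge0}Q_j-Q_0$. Substitute this into the general identity. ∎

## 4. Staircases: proofs of Theorems 1(b) and 3

Let $\delta=(M,M-1,\dots,1)$, $N=|\delta|=M(M+1)/2$ and $f=f_\delta$. Then $b^{(M)}=b(\delta,\delta)$. Put
$$u_k=\prod_{l=1}^k\frac{[2l-1]}{[2l]},\qquad v_k=\prod_{l=1}^k\frac{[2l+1]}{[2l]}.$$
The hook lengths in any row or column of $\delta$ are $1,3,5,\dots$. So (4) gives, for $0\le i\le M$ and $1\le j\le M$,
$$f_{\delta+e_{i+1}}=[N+1]\,t^iu_iu_{M-i}\,f,\qquad f_{\delta-e_j}=\frac{t^{1-j}v_{j-1}v_{M-j}}{[N]}\,f.$$
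By Proposition 10 and (5),
$$c_{b^{(M)}}=[N+1]f^2\Bigl(1-\frac1{[N]}\sum_{1\le j\le i\le M}t^{i-j+1}(u_iv_{j-1})(u_{M-i}v_{M-j})\Bigr).$$

Now let $0<t<1$. Since $[2l+1]^2-[2l][2l+2]=t^{2l}>0$, we have
$$u_{k+1}v_k=\frac1{[2]}\prod_{l=1}^k\frac{[2l+1]^2}{[2l][2l+2]}\ge\frac12.$$
Also $1\ge u_l/u_{l-1}\ge1-\frac1{2l}\ge\frac{l-1}l$. For $j\le i$ it follows that
$$u_{M-i}v_{M-j}\ge u_{M-j+1}v_{M-j}\ge\frac12,\qquad u_iv_{j-1}=\frac{u_i}{u_j}\,u_jv_{j-1}\ge\frac j{2i}.$$
Finally $1/[N]>1-t$, so
$$c_{b^{(M)}}(t)<[N+1]f^2\Bigl(1-\frac{1-t}4\sum_{1\le j\le i\le M}\frac ji\,t^{i-j+1}\Bigr).\tag{7}$$
The terms with $i=j$ sum to $Mt$. This proves Theorem 1(b) and completes the proof of Theorem 1. ∎

**Lower bound in Theorem 3.** Take $M\ge127$ and $t=1-32/N$. Then $t^M\ge1-64/(M+1)\ge\frac12$, and $\sum_{j\le i}j/i\ge N/2$. So (7) gives $c_{b^{(M)}}(t)<-f(t)^2$.

The polynomial $f$ has nonnegative coefficients and degree at most $N^2/2$. Since $t\ge e^{-64/N}$, we get $f(t)\ge e^{-32N}f(1)$. All hook lengths of $\delta$ are less than $2M$, so
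$$f(1)\ge \frac{N!}{(2M)^N}\ge\Bigl(\frac M{4e}\Bigr)^N.$$
On the other hand, $c_{b^{(M)}}(t)\ge-D_{2N}/(1-t)$. Therefore
$$D_{2N}\ge\frac{32}N\,e^{-64N}\Bigl(\frac M{4e}\Bigr)^{2N}.$$
This gives $\log D_n\ge\frac12n\log n-O(n)$ for $n=M(M+1)$. By (3) with $b'=(1)$, the sequence $D_n$ is nondecreasing. Consecutive values of $M(M+1)$ differ by $O(\sqrt n)$, so the bound holds for all large $n$.

**Upper bound in Theorem 3.** We need a product formula of the kind obtained by Ion [I]. For $\beta\in\mathcal C_n$ put $h_i=i-\beta_1-\dots-\beta_i$. We claim that
$$\Phi_n(x^\beta)=\chi(\text{all }h_i\ge0)\prod_{i=1}^n\bigl(t^{h_i}-\chi(\beta_i=0)\bigr).\tag{8}$$
For weakly decreasing $\beta$, both sides equal $\chi(\beta=(1^n))$. Self-adjointness gives $\Phi_n(T_ig)=t\,\Phi_n(g)$. Together with (1), this relation determines all other values, by the induction of Lemma 7. So it suffices to check that the right side of (8) satisfies the same relation.

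Let $p=\beta_i>q=\beta_{i+1}$. If $h_l<0$ for some $l\ne i$, all terms of the relation vanish. Otherwise put $h=h_{i-1}$ and $h'=h_{i+1}=h+2-p-q$. When the entries in positions $i,i+1$ are $(k,p+q-k)$, these two positions contribute
$$\omega_k=\bigl(t^{h+1-k}-\chi(k=0)\bigr)\bigl(t^{h'}-\chi(k=p+q)\bigr).$$
This is correct even if $h+1-k<0$, for then $k=p+q$ and $h'=0$, so $\omega_k=0$. The required relation is
$$\omega_q+(1-t)\sum_{q<k<p}\omega_k=t\,\omega_p.$$
Without the $\chi$ terms it telescopes. The $\chi$ terms appear only when $q=0$, and then they subtract $t^{h'}$ from each side. This proves (8).

By (8), the coefficients of $\Phi_n(x^\beta)$ have absolute value at most $2^n$. The coefficient $[x^\beta]\kappa_b$ is at most the Kostka number $K_{b^+,\beta}\le K_{b^+,(1^n)}\le\sqrt{n!}$. Since $|\mathcal C_n|\le4^n$, the bound $8^n\sqrt{n!}$ follows. ∎

## 5. Long rows: proofs of Theorems 2 and 4

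**Lemma 11.** *Fix $0=i_0<i_1<\dots<i_k$, and read $t^{i_{k+1}}$ as $0$. Let $\lambda$ consist of $L$ columns of each height $i_1,\dots,i_k$. Then*
$$\frac{f_{\lambda+e_{i_r+1}}}{f_\lambda}\sim\frac{t^{i_r}-t^{i_{r+1}}}{1-t}\quad(0\le r\le k),\qquad\frac{f_{\lambda-e_{i_r}}}{f_\lambda}\sim t^{1-i_r}[i_r-i_{r-1}]\quad(1\le r\le k).$$
*Here $\sim$ means that the quotient of the two sides is $1+O(t^L)$ as a power series, and tends to $1$ uniformly on compact subsets of $(0,1)$ as $L\to\infty$.*

*Proof.* By (4), the first ratio is
$$t^{i_r}\,\frac{1-t^{|\lambda|+1}}{1-t}\prod\frac{1-t^h}{1-t^{h+1}},$$
where $h$ runs over the hook lengths of $\lambda$ in the row and column of the new box. If $r<k$, put $\rho=i_{r+1}-i_r$. The last $L$ boxes of the row have hook lengths $\rho,\dots,\rho+L-1$, and they contribute $(1-t^\rho)/(1-t^{\rho+L})$. If $r=k$, the row is empty. All other hook lengths involved are at least $L$.

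The second ratio is
$$t^{1-i_r}\,\frac{1-t}{1-t^{|\lambda|}}\prod\frac{1-t^h}{1-t^{h-1}},$$
where $h$ runs over the hook lengths of the other boxes in the row and column of the removed box. The nearest $L-1$ boxes of the row contribute $[L]$. The nearest $i_r-i_{r-1}-1$ boxes of the column contribute $[i_r-i_{r-1}]$. All other hook lengths involved exceed $L$.

Hook lengths within a row, or within a column, are distinct. So in both cases the quotient of the two sides is a finite product $\prod_{h\ge L}(1-t^h)^{m_h}$ with uniformly bounded exponents $m_h$. ∎

**Proof of Theorem 2.** Fix $k\ge1$ and $\ell\ge2$. For $1\le r\le k$, let $\nu$ have $L$ columns of height $r\ell$, and let $\lambda$ have $L$ columns of height $i_r=r\ell+\ell-1$.

The rows $i>r\ell$ to which a box of $\lambda$ can be added are $i_r+1,\dots,i_k+1$. By Lemma 11, the sum of $f_{\lambda+e_i}/f_\lambda$ over these rows tends to $t^{i_r}/(1-t)$. Proposition 10 therefore gives
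$$\lim_{L\to\infty}\frac{(1-t)\,c_{b(\lambda,\nu)}}{f_\lambda f_\nu}=1-\sum_{r=1}^kt^{1-r\ell}[\ell]\,t^{i_r}=1-k\,t^\ell[\ell],$$
uniformly on $C=C_+\cup C_-$.

Let $\tau\in(0,1)\setminus C$, and take $k=\lceil\tau^{-\ell}\rceil$. Then
$$(t/\tau)^\ell\le k\,t^\ell[\ell]\le2\ell\,(t/\tau)^\ell.$$
Choose $\ell$ large and then $L$ large. This gives a composition $b_\tau$ such that, for $t\in C$, the value $c_{b_\tau}(t)$ is positive if $t<\tau$ and negative if $t>\tau$.

Since $C_+$ and $C_-$ are disjoint and compact, there are finitely many points $\tau_1,\dots,\tau_p\in(0,1)\setminus C$ such that $\#\{i:\tau_i<t\}$ is even for $t\in C_+$ and odd for $t\in C_-$. By (3), the concatenation of $(1),b_{\tau_1},\dots,b_{\tau_p}$ has the required signs. ∎

**Proof of Theorem 4.** Here $b=b(\lambda,\nu)$ with $\lambda=(2L,L)$ and $\nu=(4,2)$. By (4),
$$f_{42}=t^2+t^3+2t^4+t^5+2t^6+t^7+t^8,\qquad f_{32}=t^2[5],\qquad f_{41}=t[4].$$
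By Lemma 11, the ratios $f_{\lambda+e_i}/f_\lambda$ for $i=1,2,3$ are $\sim1$, $\sim t$ and $\sim t^2/(1-t)$. Substituting these values in Proposition 10 gives
$$\frac{f_{42}-tf_{32}-t^2f_{41}}{1-t}=t^2(1-t^3-t^4-t^5).$$
This is the limit of $c_b/f_\lambda$ on $(0,1)$, and it is negative for $t\ge4/5$.

Each of the three summands of $c_b/f_\lambda$ is divisible by $t^2$, so the error as a power series is $O(t^{L+2})$. Also (4) gives $f_\lambda=t^L\bigl(\prod_{k\ge1}(1-t^k)^{-1}+O(t^L)\bigr)$. Hence
$$c_b=t^{L+2}\Bigl(\frac{1-t^3-t^4-t^5}{\prod_{k\ge1}(1-t^k)}+O(t^L)\Bigr).$$
Let $p$ denote the partition function. For $L\ge17$, the coefficient of $t^{L+18}$ is
$$p(16)-p(13)-p(12)-p(11)=231-101-77-56=-3.\qquad∎$$

## 6. Alexandersson's family: proof of Theorem 5

Apply Proposition 9 to the blocks $(0)$, then $m$ copies of $(2,1,0)$, then $(2)$. Label each position by its entry $0$, $1$ or $2$. A pair in a chain from label $p$ to label $q$ has weight $E_{pq}=t-\chi(p\ge q)$.

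A middle block that the chain skips contributes $\Phi_3(s_{(2,1,0)})=t+t^2$. Let $W_{qp}$ be the contribution of a block that the chain enters at label $q$ and leaves at label $p$. We have $s_{(2,0,1)}=s_{(1,2,0)}=0$, $K_{3,111}=K_{33,222}=t^3$ and $K_{42,222}=t^2[3]$. With rows and columns in the order $0,1,2$, this gives
$$W=\begin{pmatrix}t+t^2&t^3&t^2[3]\\0&t+t^2&t^3\\1&0&t+t^2\end{pmatrix}.$$
Summing over chains, we get $c_{\alpha^{(m)}}=(1,0,0)\,U^m\,(t,t,t-1)^{\mathsf T}$, where
$$U=(t+t^2)I+EW=\begin{pmatrix}t[3]&t^2+t^4&t^3[3]\\t^3&t^2+t^4&t^4+t^5\\t^3-1&t^4-t&t^4+t^5\end{pmatrix}.$$

Put $d_m=t^{-m-1}c_{\alpha^{(m)}}$. Then
$$d_0=1,\qquad d_1=[5],\qquad d_2=1+t+2t^2+t^3+4t^4+4t^5+4t^6+3t^7+t^8.$$
For $m\ge2$, the Cayley–Hamilton theorem gives
$$\begin{aligned}d_{m+1}={}&(1+2t+t^2+2t^3+t^4)\,d_m-2t(1+t+2t^2+2t^3+t^4)\,d_{m-1}\\&+t^2(1+t+3t^2+2t^3+t^4)\,d_{m-2}.\end{aligned}$$
The coefficient sequences of the next two terms are
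$$\begin{aligned}d_3&:\ 1,1,2,1,2,6,9,14,17,15,11,5,1,\\ d_4&:\ 1,1,2,0,0,-1,5,10,26,42,58,66,59,42,22,7,1.\end{aligned}$$
So $t^5d_4$ is exactly the polynomial of [A2, Theorem 1].

Suppose that
$$d_m\equiv1+t+2t^2+yt^3\pmod{t^4},\qquad d_{m-1}\equiv1+t+2t^2\pmod{t^3},\qquad d_{m-2}\equiv1+t\pmod{t^2}.$$
This holds for $m=3$ with $y=1$. Modulo $t^4$, the recurrence gives
$$\begin{aligned}d_{m+1}&\equiv\bigl(1+3t+5t^2+(y+7)t^3\bigr)-(2t+4t^2+10t^3)+(t^2+2t^3)\\&=1+t+2t^2+(y-1)t^3.\end{aligned}$$
Theorem 5 follows by induction. ∎

## 7. A negative lowest coefficient: proof of Theorem 6

Let $w=(1,(1,2,3,4,5,6)^m,6)$. Call position $i$ *low* if $w_i\le3$ and *high* otherwise. Put $\varepsilon_i=1$ at low positions and $\varepsilon_i=-1$ at high positions. For a large integer $H$, take
$$\gamma=Hw,\qquad b=Hw-\varepsilon.$$

**Reduction to a product.** Put $\theta_i=1+\frac{1-uz_i}{1-z_i}(s_i-1)$. Both $\kappa_b$ and $F_\gamma$ have the form $\theta_\sigma x^{a^+}$, where $\sigma$ is the shortest permutation with $\sigma a^+=a$. The parameters are $(a,u)=(b,0)$ and $(a,u)=(-\gamma,t)$ respectively.

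Expanding a reduced word gives $\theta_\sigma=\sum_{\rho\le\sigma}R_\rho\,\rho$, where $\le$ is Bruhat order. Each $R_\rho$ is a Laurent monomial times a power series in the $z_i$, and it does not depend on $H$. The top coefficient is
$$R_\sigma=\prod_{i<j,\ a_i<a_j}\frac{1-ux_i/x_j}{1-x_i/x_j}.$$
For $\rho<\sigma$, the vector $\rho a^+-a$ is nonzero and has nonnegative partial sums. Its first nonzero partial sum is a difference of distinct entries of $a$, so it is at least $H$.

The difference $\gamma-b=\varepsilon$ does not depend on $H$. So for large $H$ only the two top terms contribute to $c_{b,\gamma}=\langle\kappa_bF_\gamma\rangle$. With all products taken over pairs $i<j$, we obtain
$$c_{b,\gamma}=[x^\varepsilon]\prod_{w_i=w_j}(1-x_i/x_j)\prod_{w_i\le w_j}(1-tx_i/x_j)^{-1}.$$

The monomial $x^\varepsilon$ has degree $3m+1$ in the low variables. The only ratios $x_i/x_j$ above that change this degree have $i$ low and $j$ high, and each carries a factor $t$. Hence $c_{b,\gamma}=\Lambda_mt^{3m+1}+O(t^{3m+2})$, where
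$$\Lambda_m=[x^\varepsilon]\prod_{w_i=w_j}(1-x_i/x_j)\prod_{i\text{ low},\ j\text{ high}}(1-x_i/x_j)^{-1}.$$

**Evaluation.** Divide $w$ into the blocks $(1)$, then $m$ copies of $(1,\dots,6)$, then $(6)$. The partial sum of $\varepsilon$ at each cut is $1$. So the chosen ratios joining different blocks form a chain, as in Section 3. Label each position by its entry in $w$. Let $I$ and $J$ be the $3\times3$ identity and all-ones matrices. The weights of the pairs in a chain form the matrix
$$E=\begin{pmatrix}-I&J\\0&-I\end{pmatrix}.$$

The ratios chosen inside a middle block are recorded by a $3\times3$ matrix of nonnegative integers, with rows indexed by low positions and columns by high positions. The chain prescribes its row and column sums. Up to order, the cases are as follows.

| Passage through the block | Row and column sums | Number of matrices |
|---|---|---|
| skipped, or enters and leaves at the same position | $(1,1,1)$ and $(1,1,1)$ | $6$ |
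| distinct positions, both low or both high | $(2,1,0)$ and $(1,1,1)$ | $3$ |
| enters low, leaves high | $(2,1,1)$ and $(2,1,1)$ | $7$ |
| enters high, leaves low | $(1,1,0)$ and $(1,1,0)$ | $2$ |

As in Section 6, $\Lambda_m=e_1^{\mathsf T}U^mEe_6$, where
$$W=\begin{pmatrix}3I+3J&7J\\2J&3I+3J\end{pmatrix},\qquad U=6I_6+EW=\begin{pmatrix}3I+3J&5J\\-2J&3I-3J\end{pmatrix}.$$

The last three coordinates of $e_1^{\mathsf T}U^m$ are equal. Let $p_m$ be the sum of its first three coordinates and $q_m$ the sum of its last three. Then $\Lambda_m=p_m-q_m/3$ and
$$(p_{m+1},q_{m+1})=(12p_m-6q_m,\ 15p_m-6q_m).$$
The successive values are
$$(1,0),\quad(12,15),\quad(54,90),\quad(108,270),\quad(-324,0).$$
Hence $\Lambda_{4r}=(-324)^r$. Taking $m=4r$ proves Theorem 6. ∎
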